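# Langevin Monte Carlo is first-order accurate without convexity, extra smoothness or independent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic gradient Langevin dynamics (SGLD) with step size $h$, driven by a dependent data stream. The gradients are only assumed Lipschitz, and the target satisfies a log-Sobolev inequality. We prove that, uniformly in time, the bias is $O(h)$ in $W_2$ and $O(h^2\log(1/h))$ in relative entropy, with constants polynomial in all parameters. The previous bound for dependent data, which was believed optimal, was $O(\sqrt h)$ in $W_1$ with a constant exponential in the dimension. The result is new even for exact gradients: the unadjusted Langevin algorithm reaches relative entropy $\varepsilon^2$ in $\tilde O(\kappa^{3/2}\sqrt d/\varepsilon)$ steps, compared with the known $\tilde O(\kappa^2d/\varepsilon^2)$. For that algorithm, our $W_2$ bias bound is sharp simultaneously in the step size, the dimension $d$ and the condition number $\kappa$, in the range $\kappa\lesssim d$.

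## 1. Introduction

SGLD [22] samples from $\pi\propto e^{-V}$ on $\mathbb R^d$ by running the Euler scheme of the Langevin diffusion with noisy gradients. With exact gradients it is the unadjusted Langevin algorithm (ULA). Let $\nabla V$ be $L$-Lipschitz. We say that $\pi$ satisfies LSI$(\alpha)$ if
$$\operatorname{Ent}_\pi(f^2)\le \tfrac2\alpha\,\pi(|\nabla f|^2)\qquad\text{for all smooth }f,$$
and we put $\kappa=L/\alpha$.

Building on Raginsky, Rakhlin and Telgarsky [17], Chau, Moulines, Rásonyi, Sabanis and Zhang [7] analysed SGLD for non-convex dissipative potentials and dependent data. They proved a $W_1$ bound of order $\sqrt h$, stated that they believed this rate to be optimal, and noted that their constant is exponential in $d$.

The table lists the best previous bounds known to us. Here $\sigma$ is an $L^4$ bound on the gradient noise.

| Reference | Gradients | Target | Beyond Lipschitz gradients | Bias |
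|---|---|---|---|---|
| Barkhagen et al. [4] | dependent | strongly convex | nothing | $W_2=O(\sqrt h)$ |
| Chau et al. [7] | dependent | dissipative | nothing | $W_1=O(\sqrt h)$ |
| Vempala–Wibisono [19] | exact | LSI | nothing | $\mathrm{KL}=O(\kappa Ldh)$ |
| Mou et al. [12] | exact | LSI | Lipschitz Hessian | $\mathrm{KL}=O(d^2h^2)$ |
| Li–Wang [10] | i.i.d., bounded noise | LSI, warm start | Lipschitz Jacobians | $\mathrm{KL}=O(h^2)$ |
| Pedrotti–Whalley [16] | exact | strongly convex | nothing | $\alpha W_2^2=O(h^2L^2d)$ |
| Paulin–Whalley [15] | i.i.d. | strongly convex | nothing | $\alpha W_2^2=O(h^2(L^2d+\sigma^4))$ |

Order $1/2$ for dependent data with constraints is proved in [24]. Further first-order bounds for non-convex targets with independent noise appear in [23] and, for a tamed scheme, in [25].

We obtain first order with dependent data, without convexity and without extra smoothness. For exact or i.i.d. gradients, our $W_2$ bound has the form of the last two rows with one additional factor $\kappa$. We show that this factor cannot be removed once convexity is dropped.

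## 2. Results

Throughout, $C$ and $c$ are positive universal constants, and $A\lesssim B$ means $A\le CB$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. For an $L$-Lipschitz field $b$, we write $P_t$ for the semigroup of $dX=b(X)\,dt+\sqrt2\,dB$. We always assume $Lh\le1/4$.

### 2.1 Arbitrary gradient noise

Consider
$$\theta_{k+1}=\theta_k+h\,(b(\theta_k)+\zeta_k)+\sqrt{2h}\,\xi_{k+1},\qquad \mu_k=\operatorname{Law}(\theta_k).\tag{1}$$
Here $\theta_0\in L^2$, and $\xi_{k+1}\sim\mathcal N(0,I)$ is independent of $(\theta_k,\zeta_k)$. Put $\omega_k=\max\{1,(Lh(k+1))^{-1/2}\}$. Our only assumption on the noise is
$$\|\zeta_k\|_4\le\sigma,\qquad \big\|\mathbb E[\zeta_k\mid\theta_k]\big\|_2\le\delta\,\omega_k\qquad(k\ge0).\tag{N}$$
The conditioning is on the current iterate alone, not on the whole past. Define
$$\mathcal E=h^2(L^2d+\sigma^4)+\delta^2/L .$$

**Theorem 1.** Assume (N), and let $nh\ge2/L$.

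(a) Let $b=-\nabla V$, let $\pi\propto e^{-V}$ satisfy LSI$(\alpha)$, and let $h\le c/(L\sqrt\kappa)$. Then
$$\alpha W_2^2(\mu_n,\pi)\lesssim e^{-\alpha nh/2}\,LW_2^2(\mu_0,\pi)+\kappa\,\mathcal E,\tag{2}$$
$$\mathrm{KL}(\mu_n\|\pi)\lesssim e^{-\alpha nh/2}\,LW_2^2(\mu_0,\pi)+\Big(\kappa+\log\frac1{Lh}\Big)\mathcal E.\tag{3}$$

(b) For every $L$-Lipschitz $b$, with no ergodicity assumption,
$$\mathrm{KL}(\mu_n\|\mu_0P_{nh})\lesssim\Big(Lnh+\log\frac1{Lh}\Big)\Big(\mathcal E+h^2L\max_{k<n}\mathbb E|b(\theta_k)|^2\Big).$$

For ULA we have $\sigma=\delta=0$, and for unbiased gradients from independent data we have $\delta=0$. In these cases, for $\varepsilon\le1$, (3) gives $\mathrm{KL}(\mu_n\|\pi)\le\varepsilon^2$ after
$$n=\tilde O\big(\kappa^{3/2}(\sqrt d+\sigma^2/L)/\varepsilon\big)$$
steps. For ULA this improves the bound $\tilde O(\kappa^2d/\varepsilon^2)$ of [19] in all three parameters, under the same assumptions on $V$.

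### 2.2 Dependent data

Let $(\mathcal F_k)_{k\in\mathbb Z}$ be a filtration that is trivial for $k<0$. For $k\ge0$, let $b_k$ be an $\mathcal F_k$-measurable random $L$-Lipschitz field with $\mathbb E\,b_k(x)=b(x)$. Suppose that $\theta_0$, $\mathcal F_\infty$ and the i.i.d. sequence $(\xi_k)$ are independent. SGLD is the recursion (1) with
$$\zeta_k=G_k(\theta_k),\qquad G_k=b_k-b.$$

We measure vector fields by
$$[F]=\sup_x\frac{|F(x)|}{1+|x|/R}.$$
The choice $R=\infty$, which gives the supremum norm, is always allowed. To cover noise that grows linearly in $x$, we also allow any finite $R$ with $\|\theta_k\|_8\le R$ and $\|G_k(0)\|_8\le LR$ for all $k$.

Dependence is measured by mixingale coefficients in the sense of McLeish [11]:
$$\gamma_m=\sup_k\big\|\,[\,\mathbb E(G_k\mid\mathcal F_{k-m})\,]\,\big\|_8,\qquad \Gamma=\sum_{1\le m\le 1/(Lh)}\gamma_m .$$
Conditional expectations of fields are taken with regular conditional distributions, so they are Lipschitz fields. By Jensen's inequality $\gamma_m$ is nonincreasing. Finally, let $\ell=\min\{d,\log\frac1{Lh}\}$.

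**Theorem 2.** If $\gamma_0<\infty$, then (N) holds with $\sigma=2\gamma_0$ and $\delta=Ch\Gamma(\gamma_0\sqrt L+L\sqrt{d\ell})$. Hence Theorem 1 applies with
$$\mathcal E\lesssim h^2\big(L^2d+\gamma_0^4+\Gamma^2\gamma_0^2+\Gamma^2Ld\,\ell\big).\tag{4}$$

Since $\ell\le d$, the $W_2$ bias is $O(h)$, with no logarithm, whenever $\sum_m\gamma_m<\infty$. The data need not be stationary or Markov. The theorem also covers long memory: if $\gamma_m=O(m^{-a})$ with $0<a<1$, the $W_2$ bias is $O(h^a)$.

### 2.3 The setting of Chau et al.

The algorithm in [7] is
$$\theta_{n+1}=\theta_n-\lambda H(\theta_n,X_n)+\sqrt{2\lambda/\beta}\,\xi_{n+1},$$
with target $\pi_\beta\propto e^{-\beta U}$. Their assumptions H1–H4 are as follows.

- $\theta_0$ has moments of all orders.
- $H$ is Lipschitz, with constant $K_1$ in $\theta$ and $K_2$ in $x$.
- $\mathbb EH(\theta,X_n)=\nabla U(\theta)$ for $n\ge1$, and $(X_n)$ is conditionally $L$-mixing.
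- $\langle H(\theta,x),\theta\rangle\ge a_0|\theta|^2-a_1$ for some $a_0,a_1>0$.

We use only the following part of the mixing assumption. The process $(X_n)$ is adapted to a filtration $(\mathcal G_n)$ with $\mathcal G_0$ trivial, there are $\sigma$-fields $\mathcal G_n^+$ independent of $\mathcal G_n$, and
$$\Lambda:=K_2\sum_{m\ge0}\ \sup_{n\ge m}\big\|X_n-\mathbb E[X_n\mid\mathcal G^+_{n-m}]\big\|_8<\infty .$$

**Corollary 3.** Under H1–H4, $\pi_\beta$ satisfies LSI$(\alpha)$ for some $\alpha>0$. Put $\kappa=\beta K_1/\alpha$ and
$$\Theta=K_1^2d+\beta^2\Lambda^4+\beta K_1\Lambda^2d\,\min\{d,\log\tfrac1{K_1\lambda}\}.$$
If $\lambda\le c/(K_1\sqrt\kappa)$ and $n\lambda\ge2/K_1$, then
$$W_2(\mu_{n+1},\pi_\beta)\lesssim\sqrt\kappa\,e^{-\alpha\lambda n/(4\beta)}\,W_2(\mu_1,\pi_\beta)+\lambda\sqrt{\kappa\Theta/\alpha},$$
$$\mathrm{KL}(\mu_{n+1}\|\pi_\beta)\lesssim\beta K_1e^{-\alpha\lambda n/(2\beta)}\,W_2^2(\mu_1,\pi_\beta)+\lambda^2\Theta\Big(\kappa+\log\frac1{K_1\lambda}\Big).$$

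Under dissipativity alone, $\alpha$ may be exponentially small, because the diffusion itself may mix slowly. No other exponential factor enters the bias.

### 2.4 Sharpness

Write $\pi_h$ for the limiting law of $\theta_n$, and set
$$\operatorname{err}(h)=\min\{\alpha W_2^2(\pi_h,\pi),\ \mathrm{KL}(\pi_h\|\pi)\}.$$

**Theorem 4.**

(a) Take a standard Gaussian target and stationary Gaussian AR(1) gradient noise in one coordinate, with any variance and any correlation in $[0,1)$. Then $\operatorname{err}(h)\ge ch^2(L^2d+\gamma_0^4+\Gamma^2\gamma_0^2)$ for all small $h$.

(b) For every $d\ge C$ and $1\le K\le d-1$, there is a smooth $V$ on $\mathbb R^d$ with $\kappa\asymp K$ for which ULA satisfies $\operatorname{err}(h)\ge c\,\kappa\,h^2L^2d$ for all small $h$.

We do not know whether the logarithm in (3) or the last term in (4) is necessary.

### 2.5 Method and standard facts

The proof has three parts.

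1. Over a time $t\le1/L$, the algorithm and the diffusion, started from any common law, stay within distance about $\sqrt{t\mathcal E}$ in $W_2$ (Section 3).
2. Hypercontractivity turns these local errors into a global entropy bound (Section 4).
3. The current iterate carries so little information about the current data that $\mathbb E[\zeta_k\mid\theta_k]=O(h)$ (Section 5).

We use the following standard facts.

**(F1)** We have $\nu(f)\le\mathrm{KL}(\nu\|\nu')+\log\nu'(e^f)$. Moreover, $\mathrm{KL}(\nu\|\nu')$ is the supremum of $\nu(f)$ over bounded $f$ with $\nu'(e^f)=1$.

**(F2)** LSI$(\alpha)$ implies Talagrand's inequality $\alpha W_2^2(\nu,\pi)\le2\,\mathrm{KL}(\nu\|\pi)$. It also implies $\|P_tf\|_{L^q(\pi)}\le\|f\|_{L^2(\pi)}$ for $q=1+e^{2\alpha t}$. See [3]. Talagrand's inequality applied to translates of $\pi$ gives $\kappa\ge1$.

**(F3)** Let $dY=(b(Y)+e_s)\,ds+\sqrt2\,dB$, with $e$ progressively measurable. The law of $Y$ on $[0,t]$ has relative entropy at most $\frac14\mathbb E\int_0^t|e_s|^2ds$ with respect to the diffusion with drift $b$ and the same initial law. This is the entropy form of Girsanov's theorem; see [9, Proposition 1].

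**(F4)** For $\mathbb R^d$-valued martingale differences and $p\in\{4,8\}$, we have $\|\sum_i\eta_i\|_p^2\lesssim\sum_i\|\eta_i\|_p^2$. This follows from the Burkholder and Minkowski inequalities.

From now on, $N\ge2$ is the power of two with $1/4<NhL\le1/2$.

## 3. The local error

### 3.1 A resampling inequality

**Lemma 5.** Let $A$ be a random vector field. Let $(\rho^r)_{r\in[0,1]}$ be random positive probability densities on $\mathbb R^d$, with $r\mapsto\rho^r(y)$ absolutely continuous for a.e. $y$. Suppose that for a.e. $y$,
$$\mathbb E\rho^0(y)=\mathbb E\rho^1(y)=:\bar\rho(y),\qquad\mathbb E[A(y)\rho^1(y)]=0.$$
Let $Y^r$ have conditional density $\rho^r$ given $(A,\rho)$. Then
$$\big\|\mathbb E[A(Y^0)\mid Y^0]\big\|_2^2\le\int_0^1\mathbb E\Big[|A(Y^r)|^2\,\big((\partial_r\log\rho^r)(Y^r)\big)^2\Big]dr .$$

*Proof.* The left side equals $\int|\mathbb E[A\rho^0]|^2/\bar\rho\,dy$. At each $y$, Cauchy–Schwarz gives
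$$|\mathbb E[A\rho^0]|^2=|\mathbb E[A(\rho^0-\rho^1)]|^2\le\mathbb E\big[|A|^2(\sqrt{\rho^0}-\sqrt{\rho^1})^2\big]\;\mathbb E\big(\sqrt{\rho^0}+\sqrt{\rho^1}\big)^2 .$$
The last factor is at most $4\bar\rho$. Also $(\sqrt{\rho^0}-\sqrt{\rho^1})^2\le\frac14\int_0^1(\partial_r\log\rho^r)^2\rho^r\,dr$. Divide by $\bar\rho$ and integrate in $y$. ∎

As a first application we recover, with a different constant, a Gaussian convolution inequality of Paulin and Whalley [14]. If $Z$ is centred and independent of $\xi\sim\mathcal N(0,I)$, then
$$W_2^2(\operatorname{Law}(\xi+Z),\operatorname{Law}(\xi))\le\tfrac12\mathbb E|Z|^4.\tag{5}$$

To see this, let $\tilde Z$ be an independent copy of $Z$. Apply Lemma 5 with $A\equiv Z$ and $\rho^r=\mathcal N(sZ+sr(\tilde Z-Z),I)$. It gives
$$\|\mathbb E[Z\mid\xi+sZ]\|_2^2\le s^2\,\mathbb E\big[|Z|^2|\tilde Z-Z|^2\big]\le2s^2\,\mathbb E|Z|^4 .$$
The curve $s\mapsto\operatorname{Law}(\xi+sZ)$ solves the continuity equation with velocity $\mathbb E[Z\mid\xi+sZ=\cdot\,]$. Its $W_2$ length is at most the integral of the $L^2$ norm of this velocity [2, Theorem 8.3.1]. This proves (5).

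### 3.2 A Markov chain with the same marginals

Theorem 1 concerns only the marginals $\mu_k$. In the spirit of Gyöngy [8], we may therefore replace $(\theta_k)$ by a Markov chain with those marginals. We couple its noise to a Brownian motion as in [15].

**Lemma 6.** Let $v_k(x)=\mathbb E[\zeta_k\mid\theta_k=x]$. There are a filtration $(\mathcal H_t)$, an $(\mathcal H_t)$-Brownian motion $B$ and $\mathcal H_{kh}$-measurable variables $\hat\theta_k\sim\mu_k$ such that
$$\hat\theta_{k+1}=\hat\theta_k+h(b+v_k)(\hat\theta_k)+M_k+\sqrt2\,(B_{(k+1)h}-B_{kh}).$$
Here $M_k$ is $\mathcal H_{(k+1/2)h}$-measurable, $\mathbb E[M_k\mid\mathcal H_{kh}]=0$, and $\mathbb E|M_k|^2\le8h^3\sigma^4$.

*Proof.* Put $\bar\zeta_k=\zeta_k-v_k(\theta_k)$, so that $\|\bar\zeta_k\|_4\le2\sigma$. Let $q_x$ be the conditional law of $h\bar\zeta_k+\sqrt h\,\xi_{k+1}$ given $\theta_k=x$. Given $\theta_k=x$, the variable $\theta_{k+1}-x-h(b+v_k)(x)$ has law $q_x*\mathcal N(0,hI)$. By (5) and scaling,
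$$W_2^2(q_x,\mathcal N(0,hI))\le\tfrac12h^3\,\mathbb E[|\bar\zeta_k|^4\mid\theta_k=x].$$

Choose optimal couplings measurably in $x$ [20, Corollary 5.22]. The half increment $z=\sqrt2(B_{(k+1/2)h}-B_{kh})$ has law $\mathcal N(0,hI)$. Given $\hat\theta_k=x$ and $z$, use fresh randomness to draw $z+M_k$ so that the pair $(z+M_k,z)$ follows the optimal coupling. Both marginals are centred, so $M_k$ is conditionally centred. The second half increment supplies the remaining $\mathcal N(0,hI)$. By induction, $\hat\theta_k\sim\mu_k$ for all $k$. ∎

### 3.3 Cancellation in the Euler error

Pedrotti and Whalley [16] found a cancellation of the following kind for the stationary reversible diffusion, using spectral calculus. We need it from an arbitrary starting point. Related estimates, with a small loss in the exponent and without explicit dependence on the dimension, follow from stochastic sewing [5].

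**Lemma 7.** Let $b$ be $L$-Lipschitz, let $X$ be the diffusion started at $x$, and let $t\le1/L$ be a multiple of $h$. Then
$$Q_t:=\int_0^t\big(b(X_s)-b(X_{h\lfloor s/h\rfloor})\big)ds\qquad\text{satisfies}\qquad\|Q_t\|_2\lesssim hL\big(\sqrt{dt}+t|b(x)|\big).$$

*Proof.* Mollifications of $b$ are $L$-Lipschitz and converge uniformly to $b$. We may therefore assume that all derivatives of $b$ of positive order are bounded. Write $Db$ for the Jacobian, and put $\tau_s=h\lfloor s/h\rfloor+h-s\in[0,h]$. By Itô's formula,
$$Q_t=\int_0^t\tau_s\,d[b(X_s)]=\sqrt2\int_0^t\tau_sDb(X_s)\,dB_s+\int_0^t\tau_s(Db\,b)(X_s)\,ds+\int_0^t\tau_s\Delta b(X_s)\,ds .$$

The first term has $L^2$ norm at most $hL\sqrt{2dt}$. Grönwall's lemma gives $\|b(X_s)\|_2\lesssim|b(x)|+L\sqrt{dt}$, which bounds the second term as required. It remains to bound the third term without using second derivatives of $b$.

*Integration by parts.* We use a formula of the type in [21]. Let
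$$\Xi_s=\frac1{\sqrt2\,s}\int_0^s(I-rDb(X_r))^{\top}dB_r,\qquad\text{so that}\qquad\|\Xi_s\|_2\le\sqrt{2d/s}.$$
For bounded smooth $\psi$ with bounded derivatives, we claim that
$$\mathbb E\nabla\psi(X_s)=\mathbb E[\psi(X_s)\,\Xi_s].\tag{6}$$
Let $Z_r=\nabla P_{s-r}\psi(X_r)$. Then $\psi(X_s)=\mathbb E\psi(X_s)+\sqrt2\int_0^s\langle Z_r,dB_r\rangle$. Differentiating the backward Kolmogorov equation in space gives $\frac d{dr}\mathbb EZ_r=-\mathbb E[Db(X_r)^\top Z_r]$. By Itô's isometry,
$$\mathbb E[\psi(X_s)\Xi_s]=\frac1s\int_0^s\frac d{dr}\big(r\,\mathbb EZ_r\big)\,dr=\mathbb EZ_s,$$
which is (6).

*A self-bounding inequality.* For $0\le a\le t$, define
$$I_a=\int_a^t\tau_s\Delta b(X_s)\,ds,\qquad u_a=\int_a^t\tau_sP_{s-a}\Delta b\,ds,\qquad I_*=\sup_a\|I_a\|_2<\infty .$$
Itô's formula gives $I_a=u_a(X_a)+\sqrt2\int_a^tDu_s(X_s)\,dB_s$. With $|\cdot|_F$ the Frobenius norm, it follows that
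$$\|u_a(X_a)\|_2\le I_*,\qquad 2\int_0^t\mathbb E|Du_s(X_s)|_F^2\,ds\le I_*^2.\tag{7}$$

By the Markov property,
$$\mathbb E|I_a|^2=2\int_a^t\tau_s\,\mathbb E\langle\Delta b,u_s\rangle(X_s)\,ds.$$
Now $\langle\Delta b,u\rangle=\operatorname{div}(Db^\top u)-\langle Db,Du\rangle_F$. Apply (6) to the components of $Db^\top u_s$, and use (7) together with $|Db|_F\le L\sqrt d$. This gives
$$I_*^2\le2hL\int_0^t\Big(I_*\sqrt{2d/s}+\sqrt d\,\big(\mathbb E|Du_s(X_s)|_F^2\big)^{1/2}\Big)ds\le8hL\sqrt{dt}\;I_* .$$
Hence $\|I_0\|_2\le8hL\sqrt{dt}$. ∎

**Proposition 8.** Assume (N). For all $k\ge0$ and all integers $i\ge1$ with $t=ih\le1/L$,
$$W_2^2(\mu_{k+i},\mu_kP_t)\lesssim t\,\big(\mathcal E+h^2L^2t\;\mathbb E|b(\theta_k)|^2\big).$$

*Proof.* Take the chain of Lemma 6. Run the diffusion from $X_0=\hat\theta_k$, driven by $B_{kh+\cdot}-B_{kh}$. For $j\le i$,
$$\hat\theta_{k+j}-X_{jh}=h\sum_{l<j}\big(b(\hat\theta_{k+l})-b(X_{lh})\big)-Q_{jh}+\sum_{l<j}M_{k+l}+h\sum_{l<j}v_{k+l}(\hat\theta_{k+l}).$$

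Lemma 7, applied conditionally on $\hat\theta_k$, bounds $Q_{jh}$. The $M_{k+l}$ are orthogonal, so their sum has $L^2$ norm at most $h\sigma^2\sqrt{8t}$. The last term has $L^2$ norm at most
$$h\delta\sum_{l<j}\omega_{k+l}\le\delta\big(t+2\sqrt{t/L}\big)\le3\delta\sqrt{t/L}.$$
The discrete Grönwall lemma and $Lt\le1$ finish the proof. ∎

## 4. Proof of Theorem 1

**Lemma 9.** Let $Y$ be as in (F3), with $Y_0\sim\nu$, and put $\mathcal A=\mathbb E\int_0^t|e_s|^2ds$. For every $\nu'$,
$$\mathrm{KL}(\operatorname{Law}(Y_t)\|\nu'P_t)\le\mathrm{KL}(\nu\|\nu')+\mathcal A/4.\tag{8}$$
If $b=-\nabla V$ and $\pi$ satisfies LSI$(\alpha)$, then also
$$\mathrm{KL}(\operatorname{Law}(Y_t)\|\pi)\le e^{-\alpha t}\,\mathrm{KL}(\nu\|\pi)+\mathcal A/2.\tag{9}$$

*Proof.* By (F3), the law of $(Y_0,Y_t)$ has relative entropy at most $\mathcal A/4$ with respect to $\nu(dx)P_t(x,dy)$. The chain rule and data processing give (8).

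For (9), take a bounded $f$ with $\pi(e^f)=1$, and put $g=\log P_te^{f/2}$. Applying (F1) to $f(y)/2-g(x)$ gives
$$\tfrac12\mathbb Ef(Y_t)\le\nu(g)+\mathcal A/4.$$
By (F2), $\pi(e^{qg})\le1$ for $q=1+e^{2\alpha t}\ge2e^{\alpha t}$. So (F1) gives $\nu(g)\le\mathrm{KL}(\nu\|\pi)/q$. Take the supremum over $f$. ∎

We now absorb the $W_2$ error of each block of steps into a small drift on the next block. Trading transport distance for entropy in this way is the idea behind the shifted composition method of Altschuler and Chewi [1]. Here (9) supplies the contraction.

**The blocks.** Since $n\ge4N$, we can choose $0=k_0<\dots<k_{J+1}=n$ whose successive gaps are:

- one gap in $[N,2N)$;
- one or more gaps equal to $N$;
- the gaps $N/2,N/4,\dots,1$.

Put $t_j=(k_{j+1}-k_j)h$. Then $t_j\le1/L$, $t_j\le2t_{j+1}$, $t_0\ge1/(4L)$ and $t_J=h$.

For part (a), let $\nu_0=\pi$ and $\nu_{j+1}=\mu_{k_j}P_{t_j}$. Define
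$$S_j=\mathrm{KL}(\nu_j\|\pi),\qquad w_j=W_2(\mu_{k_j},\nu_j),\qquad g_j=\mathbb E|b(\theta_{k_j})|^2,\qquad\Psi_j=S_j+8w_j^2/t_j .$$

**Step 1: contraction.** Couple $X_0\sim\mu_{k_j}$ and $Y_0\sim\nu_j$ optimally. Run the diffusion $X$ from $X_0$, and set
$$Y_s=X_s+(1-s/t_j)(Y_0-X_0).$$
Then $Y_{t_j}\sim\nu_{j+1}$. The process $Y$ has the form in (F3), with $|e_s|\le(L+1/t_j)|Y_0-X_0|$. Hence $\mathcal A\le4w_j^2/t_j$. Since $\alpha t_j\le1$, (9) gives
$$S_{j+1}\le e^{-\alpha t_j}S_j+2w_j^2/t_j\le e^{-\alpha t_j}\Psi_j.\tag{10}$$

**Step 2: the gradient moment.** The inequality $V(x-u)\le V(x)-\langle u,\nabla V(x)\rangle+L|u|^2/2$ gives $\pi(e^{\langle u,\nabla V\rangle})\le e^{L|u|^2/2}$. Averaging over $u\sim\mathcal N(0,I/(2L))$ gives
$$\pi\big(e^{|\nabla V|^2/(4L)}\big)\le2^{d/2}.$$
By (F1), $\nu_j(|b|^2)\le4LS_j+2Ld$. Therefore
$$g_j\le2\nu_j(|b|^2)+2L^2w_j^2\lesssim L(d+\Psi_j).\tag{11}$$

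**Step 3: the recursion.** For $j<J$, Proposition 8 and (11) give
$$w_{j+1}^2/t_{j+1}\lesssim\mathcal E+h^2L^2t_jg_j\lesssim\mathcal E+h^2L^3t_j\Psi_j.\tag{12}$$
The step size condition says that $h^2L^3\le c^2\alpha$. For small $c$, (10) and (12) yield
$$\Psi_{j+1}\le(e^{-\alpha t_j}+Cc^2\alpha t_j)\Psi_j+C\mathcal E\le e^{-\alpha t_j/2}\Psi_j+C\mathcal E.\tag{13}$$

Iterate (13), starting from $\Psi_0\le32LW_2^2(\mu_0,\pi)$. The long blocks contribute a geometric series with sum $\lesssim\kappa\mathcal E$. Each of the $\log_2N$ short blocks contributes at most $C\mathcal E$. Hence
$$\Psi_J\lesssim e^{-\alpha nh/2}LW_2^2(\mu_0,\pi)+\Big(\kappa+\log\frac1{Lh}\Big)\mathcal E.\tag{14}$$

**Step 4: the last iteration.** Consider the last step of the chain in Lemma 6, and reset the clock and the Brownian motion at its start. Write $\hat\theta,v,M$ for $\hat\theta_{n-1},v_{n-1},M_{n-1}$. Couple $Y_0\sim\nu_J$ optimally with $\hat\theta$, independently of the later randomness. For $0\le s\le h$, set
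$$Y_s=\hat\theta+(1-s/h)(Y_0-\hat\theta)+s(b+v)(\hat\theta)+(2s/h-1)_+M+\sqrt2B_s .$$
Then $Y_h\sim\mu_n$, and $Y$ has the form in (F3) with
$$e_s=\frac{\hat\theta-Y_0}h+v(\hat\theta)+\frac{2M}h\mathbf 1_{\{s>h/2\}}+b(\hat\theta)-b(Y_s).$$
This process is adapted because $M$ is known at time $h/2$. Using $Lh\le1$ and $h\omega_{n-1}^2\le1/L$, we get
$$\mathcal A\lesssim\frac{w_J^2}h+\frac{\delta^2}L+h^2\sigma^4+h^2L^2d+h^3L^2g_J.\tag{15}$$
Now (9), (11) and (15) give $\mathrm{KL}(\mu_n\|\pi)\lesssim\Psi_J+\mathcal E$. Together with (14), this proves (3).

**Step 5: the Wasserstein bound.** Use instead a partition with one gap in $[N,2N)$ followed only by gaps equal to $N$. Put $t_{J+1}=Nh$. Steps 1–3 then apply for all $j\le J$, and give
$$\Psi_{J+1}\lesssim e^{-\alpha nh/2}LW_2^2(\mu_0,\pi)+\kappa\mathcal E.$$
By Talagrand's inequality, $\alpha W_2^2(\mu_n,\pi)\le2\alpha w_{J+1}^2+4S_{J+1}\lesssim\Psi_{J+1}$. This proves (2).

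**Step 6: part (b).** Use the first partition, but now take $\nu_0=\mu_0$ and $S_j=\mathrm{KL}(\nu_j\|\mu_0P_{k_jh})$. Then $S_0=w_0=0$. Step 1, with (8) in place of (9), gives $S_{j+1}\le S_j+w_j^2/t_j$. Proposition 8 gives
$$w_j^2/t_j\lesssim\mathcal E+h^2L\max_{i\le J}g_i.$$
The last iteration is handled by (8) and (15). Finally, $J+1\lesssim Lnh+\log\frac1{Lh}$. ∎

## 5. Dependent data

Suppose the drift is changed by a field $F$ at a single step. The score of this change, for the law of the whole path, is $h\langle F(\theta_j),\xi_{j+1}\rangle/\sqrt{2h}$, which has order $\sqrt h$. The next lemma shows that conditioning on the endpoint reduces it to order $h$.

**Lemma 10.** Let $Y_0=x$ and $Y_{i+1}=Y_i+ha_i(Y_i)+\sqrt{2h}\,\xi_{i+1}$, where the $a_i$ are deterministic $L$-Lipschitz fields and the $\xi_i$ are i.i.d. $\mathcal N(0,I)$. Let $1\le n\le N$, and let $F$ be a $2L$-Lipschitz field. Then
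$$\Big\|\mathbb E\Big[\frac{\langle F(Y_{n-1}),\xi_n\rangle}{\sqrt{2h}}\,\Big|\,Y_n\Big]\Big\|_4\lesssim\frac{|\mathbb EF(Y_{n-1})|}{\sqrt{nh}}+L\sqrt{d\ell}.$$

*Proof.* For $\psi\in C_c^\infty$, Gaussian integration by parts gives
$$\mathcal I(\psi):=\mathbb E\Big[\psi(Y_n)\frac{\langle F(Y_{n-1}),\xi_n\rangle}{\sqrt{2h}}\Big]=\mathbb E\langle F(Y_{n-1}),\nabla\psi(Y_n)\rangle .$$
By duality, it suffices to bound $|\mathcal I(\psi)|$ by the claimed quantity times $\|\psi(Y_n)\|_{4/3}$. That inequality is stable under uniform approximation of $a_i$ and $F$, so we may assume these fields are smooth.

*Spreading a perturbation over time.* Let $\mathbb E_i$ denote conditioning on $\xi_1,\dots,\xi_i$. Put
$$\psi_i(y)=\mathbb E[\psi(Y_n)\mid Y_i=y],\qquad Z_i=\nabla\psi_i(Y_i),\qquad J_i=I+hDa_i(Y_i).$$
Then $Z_i=J_i^\top\mathbb E_iZ_{i+1}$.

Let $u_0=0$, and for $i\ge1$ let $u_i\in L^4$ be a random vector depending only on $\xi_1,\dots,\xi_{i-1}$. Gaussian integration by parts in $\xi_{i+1}$ gives
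$$\mathbb E\langle u_{i+1},Z_{i+1}\rangle-\mathbb E\langle u_i,Z_i\rangle=\mathbb E\langle u_{i+1}-J_iu_i,Z_{i+1}\rangle=\mathbb E\Big[\psi(Y_n)\frac{\langle u_{i+1}-J_iu_i,\xi_{i+1}\rangle}{\sqrt{2h}}\Big].$$
Summing over $i$,
$$\mathbb E\langle u_n,\nabla\psi(Y_n)\rangle=\mathbb E[\psi(Y_n)\,\Xi(u)],\qquad\Xi(u)=\sum_{i<n}\frac{\langle u_{i+1}-J_iu_i,\xi_{i+1}\rangle}{\sqrt{2h}}.\tag{16}$$
We have $nhL\le1$ and $\|u_i\|_4^2\le n\sum_l\|u_{l+1}-u_l\|_4^2$. So (F4) gives
$$\|\Xi(u)\|_4^2\lesssim\frac1h\sum_{i<n}\|u_{i+1}-u_i\|_4^2.\tag{17}$$

*The mean of $F$.* The choice $u_i=(i/n)\,\mathbb EF(Y_{n-1})$ accounts for the first term of the lemma. After subtracting this constant from $F$, we may assume $\mathbb EF(Y_{n-1})=0$. Then
$$F(Y_{n-1})=\sum_{l=1}^{n-1}\eta_l,\qquad\eta_l=(\mathbb E_l-\mathbb E_{l-1})F(Y_{n-1}).$$
Replacing $\xi_l$ by an independent copy $\xi_l'$ moves $Y_{n-1}$ by at most $e\sqrt{2h}\,|\xi_l-\xi_l'|$. Hence $\|\eta_l\|_8\lesssim L\sqrt{hd}$. We now prove one bound for each term in the minimum defining $\ell$.

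*The bound $L\sqrt{d\log(1/Lh)}$.* Take
$$u_i=\sum_{1\le l<i}\frac{i-l}{n-l}\,\eta_l.$$
Then $u_n=F(Y_{n-1})$ and $u_{i+1}-u_i=\sum_{l\le i}\eta_l/(n-l)$. By (F4),
$$\|u_{i+1}-u_i\|_4^2\lesssim L^2hd\sum_{l\le i}\frac1{(n-l)^2}\lesssim\frac{L^2hd}{n-i}.$$
So (17) gives $\|\Xi(u)\|_4^2\lesssim L^2d\,(1+\log n)\lesssim L^2d\log\frac1{Lh}$.

*The bound $Ld$.* Apply (16) with $u_i$ equal to $i/n$ times a coordinate vector. This gives $\mathbb E\nabla\psi(Y_n)=\mathbb E[\psi(Y_n)\,\Xi_*]$, where
$$\Xi_*=\frac1{n\sqrt{2h}}\sum_{i<n}(I-ihDa_i(Y_i))^\top\xi_{i+1},\qquad\|\Xi_*\|_8\lesssim\sqrt{\frac d{nh}}.$$

Let $\hat F=F\circ(\mathrm{id}+ha_{n-1})^{-1}$. This field is smooth and $4L$-Lipschitz, and $F(Y_{n-1})=\hat F(Y_n-\sqrt{2h}\,\xi_n)$. The number $\mathbb E\operatorname{div}(\psi\hat F)(Y_n)$ equals both
$$\mathbb E\big[\psi(Y_n)\langle\hat F(Y_n),\Xi_*\rangle\big]\qquad\text{and}\qquad\mathbb E\big[\psi(Y_n)\langle\hat F(Y_n),\xi_n\rangle\big]/\sqrt{2h}.$$
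Therefore
$$\mathcal I(\psi)=\mathbb E\Big[\psi(Y_n)\Big(\frac{\langle F(Y_{n-1})-\hat F(Y_n),\xi_n\rangle}{\sqrt{2h}}+\langle\hat F(Y_n),\Xi_*\rangle\Big)\Big].$$
The first term in the inner bracket is at most $4L|\xi_n|^2$ in absolute value. By (F4), $\|\hat F(Y_n)\|_8\lesssim L\sqrt{nhd}$. So both terms have $L^4$ norm $\lesssim Ld$. ∎

### Proof of Theorem 2

Hölder's inequality gives $\|\zeta_k\|_4\le2\gamma_0$. Independence gives $\mathbb E[\zeta_0\mid\theta_0]=0$. Fix $k\ge1$.

**Step 1: a dyadic decomposition.** Put $G^{(m)}=\mathbb E(G_k\mid\mathcal F_{k-m})$ and $A_m=G^{(m/2)}-G^{(m)}$. Then
$$G_k=(G_k-G^{(1)})+\sum_{m\in\{2,4,\dots,N\}}A_m+G^{(N)}.\tag{18}$$

The first term contributes nothing to $\mathbb E[\zeta_k\mid\theta_k]$. This is because $\theta_k$ is determined by $\mathcal F_{k-1}$ and by variables independent of $\mathcal F_\infty$. The last term contributes at most $2\gamma_N\le2\Gamma/N\le8hL\Gamma$ in $L^2$.

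We will show that
$$\big\|\mathbb E[A_m(\theta_k)\mid\theta_k]\big\|_2\lesssim m\,\gamma_{m/2}\;h\,\omega_k\big(\gamma_0\sqrt L+L\sqrt{d\ell}\big).\tag{19}$$
Since $\gamma_m$ is nonincreasing, the sum of $m\gamma_{m/2}$ over the values of $m$ in (18) is at most $4\Gamma$. So (19) proves the theorem.

**Step 2: resampling the recent data.** Fix $m$. On an extension of the probability space, choose fields $(\tilde b_j)_{j<k}$ whose conditional law given $\mathcal F_\infty$ is the conditional law of $(b_j)_{j<k}$ given $\mathcal F_{k-m}$. Do this so that $\mathcal D=\mathcal F_\infty\vee\sigma(\tilde b)$ is independent of $(\theta_0,\xi)$.

The two sequences of fields have the same law. The difference $F_j=\tilde b_j-b_j$ is $2L$-Lipschitz, and it vanishes for $j\le k-m$.

For $r\in[0,1]$, let $\theta^r$ be the chain with drifts $b_j+rF_j$, driven by the same $\theta_0$ and $\xi$. Let $\rho^r$ be the density of $\theta_k^r$ given $\mathcal D$. It is positive and bounded by $(4\pi h)^{-d/2}$. Moreover,
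$$\mathbb E[\rho^1(y)\mid\mathcal F_\infty]=\mathbb E[\rho^0(y)\mid\mathcal F_{k-m}].$$
Since $\mathbb E(A_m\mid\mathcal F_{k-m})=0$, both identities required in Lemma 5 hold with $A=A_m$.

Suppose $R<\infty$. Then
$$|\theta^r_{j+1}-\theta_{j+1}|\le(1+hL)|\theta_j^r-\theta_j|+h|F_j(\theta_j)|,\qquad\|F_j(\theta_j)\|_8\le4LR.$$
At most $N$ of the $F_j$ are nonzero, so $\|\theta_j^r\|_8\lesssim R$ for $j\le k$. For finite or infinite $R$, Hölder's inequality now gives
$$\|A_m(\theta_k^r)\|_4\lesssim\gamma_{m/2},\qquad\|F_j(\theta_j^r)\|_4\lesssim\gamma_0.\tag{20}$$

**Step 3: the score.** Write $\rho^r$ as an integral of a product of Gaussian transition densities. The $r$-derivative of this product is integrable over $r$ and over paths. By Fubini's theorem, $\rho^r(y)$ is absolutely continuous in $r$ for a.e. $y$, and
$$(\partial_r\log\rho^r)(\theta_k^r)=h\sum_j\mathbb E[T_j\mid\mathcal D,\theta_k^r],\qquad T_j=\frac{\langle F_j(\theta_j^r),\xi_{j+1}\rangle}{\sqrt{2h}}.$$
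The sum runs over $j\ge0$ with $k-m<j<k$.

Let $n_j=\min\{j+1,N\}$. Given $\mathcal D$, the chain $\theta^r$ is Markov, and $T_j$ is a function of $(\theta_j^r,\theta_{j+1}^r)$. The Markov property and Jensen's inequality give the first inequality below. Lemma 10, applied conditionally on $(\mathcal D,\theta^r_{j+1-n_j})$, and (20) give the second:
$$\big\|\mathbb E[T_j\mid\mathcal D,\theta_k^r]\big\|_4\le\big\|\mathbb E[T_j\mid\mathcal D,\theta^r_{j+1-n_j},\theta^r_{j+1}]\big\|_4\lesssim\frac{\gamma_0}{\sqrt{n_jh}}+L\sqrt{d\ell}.$$

Over our range of $j$,
$$\sum_j\frac1{\sqrt{n_jh}}\le\frac{2m}{\sqrt{kh}}+2m\sqrt L\lesssim m\sqrt L\,\omega_k.$$
Hence
$$\big\|(\partial_r\log\rho^r)(\theta_k^r)\big\|_4\lesssim mh\,\omega_k\big(\gamma_0\sqrt L+L\sqrt{d\ell}\big).$$
Lemma 5, Cauchy–Schwarz and (20) now give (19). ∎

### Proof of Corollary 3

We first check the log-Sobolev inequality. By [6], it holds for every $C^2$ potential whose Hessian is bounded below and which satisfies $\langle\nabla V(x),x\rangle\ge a|x|^2$ outside a ball, for some $a>0$. This applies to a symmetric mollification of $\beta U$. Because $\nabla U$ is Lipschitz, the mollification differs from $\beta U$ by a bounded function. The Holley–Stroock perturbation lemma [3] then gives an LSI for $\pi_\beta$.

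Since $X_0$ is deterministic, $\theta_1$ is independent of the data. Start the chain at $\theta_1$, and take
$$h=\lambda/\beta,\qquad L=\beta K_1,\qquad b_k=-\beta H(\cdot,X_{k+1}),\qquad\mathcal F_k=\mathcal G_{k+1},\qquad R=\infty.$$

For $0\le m<n$, the variable $X^+=\mathbb E[X_n\mid\mathcal G^+_{n-m}]$ is independent of $\mathcal G_{n-m}$. So, for every $x$,
$$\big|\mathbb E[H(x,X_n)\mid\mathcal G_{n-m}]-\nabla U(x)\big|\le K_2\,\mathbb E\big[|X_n-X^+|\bigm|\mathcal G_{n-m}\big]+K_2\,\mathbb E|X_n-X^+| .$$
For $m\ge n$ the conditioning is trivial, and the left side vanishes. Thus $\gamma_0+\Gamma\le2\beta\Lambda$, and (4) becomes $\mathcal E\lesssim\lambda^2\Theta$. Theorem 1(a) gives both claims. ∎

## 6. Proof of Theorem 4

**(a)** Let $V(x)=|x|^2/2$, so that $L=\alpha=1$. Let $b_k(x)=-x+X_k\mathbf e_1$, where $(X_k)$ is a centred stationary Gaussian AR(1) process with covariances $s^2\varrho^{|i-j|}$. With its natural filtration and $R=\infty$, we have $\gamma_m=c_8s\varrho^m$, where $c_8$ is the $L^8$ norm of a standard normal variable. Hence
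$$\gamma_0^4+\Gamma^2\gamma_0^2\lesssim s^4/(1-\varrho)^2 .$$

Solving the linear recursion shows that $\pi_h$ is a centred Gaussian law with diagonal covariance. Coordinates $2,\dots,d$ have variance $2/(2-h)$. The first coordinate has variance
$$\frac1{2-h}\Big(2+hs^2\,\frac{1+(1-h)\varrho}{1-(1-h)\varrho}\Big).$$
Between $\mathcal N(0,1+\epsilon)$ and $\mathcal N(0,1)$, both $W_2^2$ and KL are asymptotic to $\epsilon^2/4$. Therefore, as $h\to0$,
$$\operatorname{err}(h)\sim\frac{h^2}{16}\Big(d-1+\Big(1+s^2\,\frac{1+\varrho}{1-\varrho}\Big)^2\Big),$$
which proves (a).

**(b)** Let $q=d-1$. For $(x,y)\in\mathbb R\times\mathbb R^q$, set
$$V(x,y)=\frac{x^2}{2K}+\sum_{i=1}^q\Phi\Big(\frac x{\sqrt q},y_i\Big),\qquad\Phi(s,u)=\frac{u^2}2+\frac{\tanh s\,\cos u}{10}+\log Z(s).$$
Here $Z(s)$ is chosen so that $\int e^{-\Phi(s,u)}du=1$.

*The condition number.* We have
$$|\partial_x^2V|\le C,\qquad|\partial_x\nabla_yV|\le0.1,\qquad0.9\,I\preceq\nabla_y^2V\preceq1.1\,I.$$
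So $L\asymp1$. The $x$-marginal of $\pi$ is $\mathcal N(0,K)$, so the optimal LSI constant satisfies $\alpha\le1/K$.

For the converse we use the two-scale criterion of Otto and Reznikoff [13, Theorem 2]. Suppose the conditional laws satisfy LSI$(\alpha_1)$, the marginal satisfies LSI$(\alpha_2)$, and the mixed second derivative has norm at most $\chi$. Then
$$\frac1\alpha\le\frac1{\alpha_1}+\frac1{\alpha_2}\Big(1+\frac{\chi^2}{\alpha_1^2}\Big).$$
With $\alpha_1=0.9$, $\alpha_2=1/K$ and $\chi=0.1$, this gives $1/\alpha\le3K$. So $\kappa\asymp K$.

*The first-order bias.* The drift $b=-\nabla V$ is smooth, has bounded derivatives of all positive orders, and is dissipative. Under these conditions the expansion of Talay and Tubaro [18] applies. For small $h$, ULA has a unique invariant law $\pi_h$, and for smooth $f$ with polynomially growing derivatives,
$$\pi_h(f)-\pi(f)=-\frac h2\,\pi\big(\Delta^2\phi+2\langle b,\nabla\Delta\phi\rangle+\langle b,\nabla^2\phi\;b\rangle\big)+O(h^2).$$
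Here $\mathcal L=\Delta+\langle b,\nabla\rangle$, and $\phi$ is the solution of $\mathcal L\phi=f-\pi(f)$ in the same class of functions.

We use the identities $\pi(\mathcal L\Delta\phi)=0$, $Db\,b=\frac12\nabla|\nabla V|^2$ and $\pi\langle\nabla f_1,\nabla f_2\rangle=-\pi(f_1\mathcal Lf_2)$. They show that the integral above equals
$$\pi\big(\langle b,\nabla\mathcal L\phi\rangle-\langle Db\,b,\nabla\phi\rangle\big)=\pi\big((\Delta V-\tfrac12|\nabla V|^2)\,\mathcal L\phi\big).$$

Take $f=x$, so that $\pi(f)=0$. Since $\pi(x\,\mathcal LV)=-\pi(\partial_xV)=0$, we have $\pi(x|\nabla V|^2)=\pi(x\,\Delta V)$. Therefore
$$\pi_h(x)=-\frac h4\,\pi(x\,\Delta V)+O(h^2).$$

*The size of the coefficient.* We have
$$\Delta V=\partial_x^2V+q-\tfrac1{10}\tanh(x/\sqrt q)\sum_i\cos y_i.$$
Given $x$, each $y_i$ is a standard Gaussian tilted by $e^{-\epsilon\cos u}$, with $|\epsilon|\le1/10$. The mean of $\cos y_i$ equals $e^{-1/2}$ at $\epsilon=0$. Its derivative in $\epsilon$ is $-\operatorname{Var}(\cos y_i)\in[-1,0]$. So this mean is at least $1/2$.

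Since $x\sim\mathcal N(0,K)$ and $K\le q$, concavity of $\tanh$ on $[0,\infty)$ gives $\pi(x\tanh(x/\sqrt q))\ge cK/\sqrt q$. Hence
$$-\pi(x\,\Delta V)\ge cK\sqrt q-C\sqrt K,$$
which is at least a constant multiple of $K\sqrt d$ once $d$ exceeds a universal constant.

It follows that $W_2(\pi_h,\pi)\ge|\pi_h(x)|\ge chK\sqrt d$ for all small $h$. Thus $\alpha W_2^2(\pi_h,\pi)\ge c\,\kappa h^2L^2d$. Talagrand's inequality gives the same lower bound for the relative entropy. ∎
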